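# The critical level of the Gaussian free field on a cable system is never positive and finite

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Prévost's conjecture that, on every transient weighted graph, the cable-system Gaussian free field either has bounded sign clusters or percolates above every level. This was known under an assumption on the law of the cluster capacity. We show that this assumption can fail, which answers a question of Drewitz, Prévost and Rodriguez. We also prove that the critical level is strictly negative on all uniformly massive graphs with bounded weights, with no growth assumption and with a bound of optimal order. On trees we give exact criteria for bounded sign clusters and, in the massless case, for the capacity law.

## 1. Introduction

### 1.1 Setting

Let $\mathcal G=(V,\lambda,\kappa)$ be an infinite, connected, locally finite graph with conductances $\lambda_{xy}$ and killing rates $\kappa_x\in[0,\infty)$. Infinite killing reduces to this case [P, §1]. Put
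$$\lambda_x=\kappa_x+\sum_y\lambda_{xy},\qquad Lf(x)=\lambda_xf(x)-\sum_y\lambda_{xy}f(y).$$
We assume that the associated walk is transient, with Green function $g$. Note that $g(x,x)\ge1/\lambda_x$. Let $\mathbf h_{\rm kill}(x)$ be the probability that the walk from $x$ is killed.

Let $\varphi$ be the Gaussian free field on the cable system of $\mathcal G$, as in [P, DPR22]. A connected set is *unbounded* if it contains infinitely many vertices. The critical level is
$$\tilde h_*=\inf\{h:\ \{\varphi\ge h\}\text{ has a.s. no unbounded component}\}.$$
The auxiliary cable attached to each vertex in [P, DPR22] does not affect unboundedness. When $\kappa\equiv0$ it does not affect capacities either.

Fix a vertex $o$. Let $\tilde K$ be its component in $\{\varphi\ge0\}$, and let $\theta(h)$ be the probability that its component in $\{\varphi\ge h\}$ is unbounded. We use three conditions from [DPR22].

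- **(Sign)** Almost surely, all components of $\{\varphi\ge0\}$ are bounded.
- **(Cap)** Every unbounded closed connected set has infinite capacity.
- **(Law₀)** For every base point $o$ of the cable system and every $h\ge0$,
$$\mathbb E\big[e^{-h^2\operatorname{cap}(\tilde K)/2};\ \varphi_o\ge0\big]=\mathbb P(\varphi_o\ge h).$$

For $d\ge2$ and $\alpha\in(0,1)$, let $\mathbb T_d^\alpha$ be the $(d+1)$-regular tree rooted at $o$, with conductance $\alpha^n$ between generations $n$ and $n+1$. It has $\kappa\equiv0$ if $\alpha>1/d$, and $\kappa=1_{\{o\}}$ otherwise.

### 1.2 Previous results

Building on Lupu [Lu] and Sznitman [S], Drewitz, Prévost and Rodriguez [DPR22, Theorem 1.1] proved
$$\text{(Cap)}\ \Rightarrow\ \text{(Sign)}\ \Rightarrow\ (\text{Law}_0).\tag{1.1}$$
They showed that (Law₀) is equivalent to the signed isomorphism between $\varphi$ and random interlacements. They also showed that, *if* (Law₀) holds, failure of (Sign) forces $\tilde h_*=\infty$. They asked whether (Law₀) can fail. From the same paper we use that $\sup_xg(x,x)<\infty$ implies (Cap), and that $\mathbf h_{\rm kill}<1$ implies $\tilde h_*\ge0$.

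The main theorem of Prévost [P, Theorem 1.1] consists of the following examples.

1. There are graphs with $\mathbf h_{\rm kill}\equiv1$ and $\tilde h_*=0$. These examples all have unbounded killing.
2. One has $\tilde h_*<0$ if $\kappa_x\ge c$, $\lambda_x\le C$, and boundaries of balls of radius $n$ have size at most $\exp(Cn/\log^{1+\varepsilon}n)$. The same holds on regular trees with large enough constant killing.
3. There is a graph satisfying (Sign) in which the complement of a bounded set has finite capacity. The proof finds a Doob transform satisfying (Cap), and [P, Remark 6.2(1)] asks for an example with no such transform.
4. One has $\tilde h_*=\infty$ on $\mathbb T_d^\alpha$ when $d(1-e^{-\sqrt\alpha/(d\alpha+1)})$ is large enough. It is conjectured in [P, §1] that $\tilde h_*\in(0,\infty)$ never occurs.

Recently Mönch [M] found the critical intensity of the loop soup on massless trees with proper cable metric. It equals $1-D_G/2$, where $D_G$ is a Hausdorff dimension of the boundary. This decides (Sign) on such trees when $D_G\ne1$, and shows that (Sign) fails on $\mathbb T_d^\alpha$ for $1/d<\alpha<1$. It does not in general settle the case $D_G=1$.

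### 1.3 New results

The first theorem proves the conjecture in item 4.

**Theorem 1.** *On every transient graph and for all $0<s\le t$,*
$$\theta(s)\ge\theta(0)-\mathbb P(0<\varphi_o\le s),\qquad \theta(t)\ge\theta(s)^{t^2/s^2}.\tag{1.2}$$
*If (Sign) fails, then almost surely $\{\varphi\ge h\}$ has an unbounded component for every $h\in\mathbb R$. In particular, $\tilde h_*\in[-\infty,0]\cup\{\infty\}$.*

The second answers the question of [DPR22]. It shows that Theorem 1 covers graphs on which the conditional dichotomy does not apply.

**Theorem 2.** *Let $\kappa\equiv0$ and put $\bar\lambda_x=\lambda_x+\sum_{y\sim x}\lambda_y$. If*
$$\sum_xg(o,x)\,\lambda_x^{1/2}\,\bar\lambda_x<\infty,\tag{1.3}$$
*then (Law₀) and the signed isomorphism fail, and $\tilde h_*=\infty$. These conclusions hold in particular:*

- *on $\mathbb T_d^\alpha$ for all $1/d<\alpha<1$;*
- *on a tree with unit conductances and degrees at most $4$;*
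- *on $\mathbb Z^d$, $d\ge7$, with conductances $\lambda_{xy}=|(x+y)/2|^{-\beta}$, where $4<\beta<d-2$.*

The third strengthens items 1 and 2.

**Theorem 3.** *(a) Suppose that $\Lambda=\sup_x\lambda_x$ and $\chi=\sup_x\sum_yg(x,y)$ are finite. Let $h_0=1/(20\Lambda^{3/2}\chi)$. For all $o\in V$ and $n\ge1$,*
$$\mathbb P\big(\text{the component of $o$ in $\{\varphi\ge-h_0\}$ has at least $n$ vertices}\big)\le7\exp\Big(-\frac{n}{160\Lambda^2\chi^2}\Big).$$
*In particular, on every graph with $\kappa_x\ge\kappa_0>0$ and $\lambda_x\le\Lambda$,*
$$\tilde h_*\le-\frac{\kappa_0}{20\Lambda^{3/2}}.$$

*(b) Fix a nonamenable graph of bounded degree with unit conductances. There are $c,C>0$ such that, whenever $\limsup_{x\to\infty}\kappa_x\le c$,*
$$-C\limsup_{x\to\infty}\kappa_x\ \le\ \tilde h_*\ \le\ -c\liminf_{x\to\infty}\kappa_x .$$

Part (a) removes both the growth condition and the large-killing condition from item 2. Part (b) shows that the linear dependence on $\kappa_0$ is optimal. There are two further consequences.

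- On a transient quasi-transitive weighted graph, $\tilde h_*<0$ if and only if $\kappa\not\equiv0$. Indeed, if $\kappa\not\equiv0$, the expected number of steps $\sum_yg(x,y)\lambda_y$ is bounded in $x$, so $\chi<\infty$.
- In (b), take $\kappa_x=1/(1+\operatorname{dist}(o,x))$. The walk from $o$ is killed at step $n$ with conditional probability at least $c'/n$, so $\mathbf h_{\rm kill}\equiv1$. Yet $\tilde h_*=0$. Thus item 1 occurs with bounded degrees, unit conductances and bounded killing. This rules out the extension of item 2 raised in [P, Remark 4.6].

Now let $\mathcal G$ be a tree rooted at $o$. Write $x^-$ for the parent of $x$, and put
$$k(x)=\frac{\sqrt{g(o,o)g(x,x)}}{g(o,x)},\qquad r(x)=k(x)-k(x^-)>0.$$
Let $\mathcal R$ be the effective resistance from $o$ to infinity when the edge $\{x^-,x\}$ has resistance $r(x)$ and there is no killing. For a measure $\sigma$ on the space of rays $\xi=(\xi_0=o,\xi_1,\dots)$, let $\sigma(x)$ be the mass of the rays through $x$.

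**Theorem 4.** *(a) On every transient weighted tree, with arbitrary killing,*
$$\frac1{2\pi(1+\mathcal R)}\le\theta(0)\le\frac1{1+\mathcal R}.$$
*Hence (Sign) holds if $\mathcal R=\infty$, and $\tilde h_*=\infty$ if $\mathcal R<\infty$.*

*(b) Suppose $\kappa\equiv0$, and let $\mu$ be the harmonic measure from $o$. Then (Law₀) holds if and only if*
$$\mathcal U(\xi):=\sum_{n\ge1}r(\xi_n)\mu(\xi_n)=\infty\quad\text{for $\mu$-almost every }\xi.$$

The lower bound in (a) is a second-moment argument, as in [PP, M]. The new part of (a) is the matching upper bound on all trees. Pemantle and Peres [PP] proved an analogous capacity criterion for tree-indexed walks with certain i.i.d. step distributions.

The following corollary makes item 4 exact and answers the question in item 3.

**Corollary 5.** *(a) On $\mathbb T_d^\alpha$, one has $\tilde h_*=\infty$ if $\alpha>d^{-2}$, and $\tilde h_*=-\infty$ if $\alpha\le d^{-2}$.*

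*(b) There is a tree with $\operatorname{cap}(V)=1$ that satisfies (Sign), and on which (Cap) fails for every Doob transform.*

## 2. A change of measure for one cluster

We use two standard facts from [Lu]; see also [DPR23, §1]. The first is the two-point formula
$$\mathbb P(x\in\tilde K)=\frac1\pi\arcsin\frac{g(o,x)}{\sqrt{g(o,o)g(x,x)}}.\tag{2.1}$$
For the second, put $\psi=\varphi-h$. Given $\psi$ on $V$, the cables $\{x,y\}$ lie in $\{\varphi\ge h\}$ independently, with probabilities
$$1-\exp(-2\lambda_{xy}\psi_x^+\psi_y^+).\tag{2.2}$$

For finite $B\subset V$, let $L_B$ be the corresponding principal submatrix of $L$. Let $g_B=L_B^{-1}$, extended by zero. It is the Green function of the walk killed outside $B$, and $g_B\uparrow g$ as $B\uparrow V$.

For $B\ni o$ and $f\in\mathbb R^B$, define $\mathbb P^B_f$ as follows. Sample a Gaussian vector $\psi$ with mean $f$ and covariance $g_B$, then open the edges in $B$ according to (2.2). Let $K$ be the vertex set of the open cluster of $o$, with $K=\emptyset$ if $\psi_o\le0$. Put $S=\sum_{x\in K}\psi_x$.

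The event $\{|K|\ge n\}$ depends only on a fixed finite ball. Therefore
$$\lim_{B\uparrow V}\mathbb P^B_{-h}(|K|\ge n)=\mathbb P\big(\text{the component of $o$ in $\{\varphi\ge h\}$ has at least $n$ vertices}\big).\tag{2.3}$$

The next lemma is a discrete counterpart of the exploration martingale of [LW, DW] and of the differential formulas of [DPR23].

Fix $A$ with $o\in A\subset B$, and fix $a\in(0,\infty)^A$. Put $U=B\setminus A$ and $b_y=\sum_{x\in A}\lambda_{xy}a_x$ for $y\in U$. For $\nu\in\mathbb R^B$, let
$$Z(\nu)=\int_{\mathbb R^U}\exp\Big(-\tfrac12\langle z,L_Uz\rangle-\sum_{y\in U}b_y|z_y|+\sum_{y\in U}\nu_yz_y\Big)\,dz.$$
For $\tau\in[0,\infty)^U$, let $g^\tau=(L_U+\operatorname{diag}\tau)^{-1}$, extended by zero. This is the Green function in $U$ with additional killing $\tau$, so $0\le g^\tau\le g_U\le g_B$ entrywise.

**Lemma 6.** *Let $f=g_B\nu$. On $\{K\neq\emptyset\}$, the law of $(K,\psi|_K)$ under $\mathbb P^B_f$ has the following density with respect to its law under $\mathbb P_0^B$:*
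$$D_\nu(A,a)=\exp\Big(\sum_{x\in A}\nu_xa_x-\tfrac12\langle\nu,g_B\nu\rangle\Big)\frac{Z(\nu)}{Z(0)}.\tag{2.4}$$
*There is a probability measure $\rho_{A,a}$, not depending on $\nu$, such that*
$$D_\nu(A,a)=\int\exp\Big(\sum_{x\in A}\nu_xa_x-\tfrac12\langle\nu,(g_B-g^\tau)\nu\rangle\Big)\rho_{A,a}(d\tau).\tag{2.5}$$
*Moreover, the normalized integrand of $Z(\nu)$ is a mixture of Gaussian densities with mean $g^\tau\nu$ and covariance $g^\tau$.*

*Proof.* Up to a constant independent of $\nu$, the density of $\psi$ is
$$\exp\big(-\tfrac12\langle\psi,L_B\psi\rangle+\langle\nu,\psi\rangle-\tfrac12\langle\nu,g_B\nu\rangle\big).$$
Write $\psi=(a,z)$. The event $K=A$ requires two things, which are independent given $\psi$:

- The open edges inside $A$ connect $A$. The probability of this depends only on $a$.
- All edges from $A$ to $U$ are closed. This has probability $\exp(-2\sum_yb_yz_y^+)$.

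The cross term of the quadratic form contributes $\exp(\sum_yb_yz_y)$. Since $z_y-2z_y^+=-|z_y|$, integrating over $z$ gives (2.4).

Let $\eta_b$ be the law of the hitting time of $b\ge0$ by a standard Brownian motion. Then $e^{-b|z|}=\int e^{-\tau z^2/2}\eta_b(d\tau)$. Applying this in each coordinate gives the last assertion, and also
$$Z(\nu)=(2\pi)^{|U|/2}\int\det(L_U+\operatorname{diag}\tau)^{-1/2}\,e^{\langle\nu,g^\tau\nu\rangle/2}\prod_y\eta_{b_y}(d\tau_y).$$
So (2.5) holds with $\rho_{A,a}$ proportional to $\det(L_U+\operatorname{diag}\tau)^{-1/2}\prod_y\eta_{b_y}(d\tau_y)$. ∎

## 3. Proof of Theorem 1

Take $\nu=L_B1$, so that $\nu\ge0$ and $g_B\nu=1$. Sample $(K,\psi|_K)$ under $\mathbb P_0^B$. If $K\ne\emptyset$, also sample $\tau$ from $\rho_{K,\psi|_K}$. Write $\mathbf E$ for the joint expectation, and on $\{K\ne\emptyset\}$ set
$$M=\sum_{x\in K}\nu_x\psi_x\ge0,\qquad Q=\langle\nu,(g_B-g^\tau)\nu\rangle\ge0.$$
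Apply (2.5) to $-t\nu$. For every set $I$ of positive integers,
$$\mathbb P^B_{-t}(|K|\in I)=\mathbf E\big[e^{-tM-t^2Q/2};\ |K|\in I\big].\tag{3.1}$$

For $t\ge0$ the exponential is at most $1$. Hence $\mathbb P^B_{-s}(1\le|K|<n)\le\mathbb P^B_0(1\le|K|<n)$. Since $K\ne\emptyset$ exactly when $\psi_o>0$, this gives
$$\mathbb P^B_{-s}(|K|\ge n)\ge\mathbb P^B_0(|K|\ge n)-\mathbb P_0^B(0<\psi_o\le s).$$

Next let $p=t^2/s^2\ge1$. Since $ps\ge t$ and $M\ge0$,
$$tM+t^2Q/2\le p\,(sM+s^2Q/2).$$
By (3.1) and Jensen's inequality,
$$\mathbb P^B_{-t}(|K|\ge n)\ge\mathbf E\Big[\big(e^{-sM-s^2Q/2}1_{|K|\ge n}\big)^p\Big]\ge\mathbb P^B_{-s}(|K|\ge n)^p.$$
Letting $B\uparrow V$ and then $n\to\infty$ in the two inequalities proves (1.2).

If (Sign) fails, choose $o$ with $\theta(0)>0$. The first inequality in (1.2) gives $\theta(s)>0$ for small $s>0$. The second then gives $\theta(t)>0$ for all $t$. Hence $\tilde h_*=\infty$.

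It remains to pass from positive probability to probability one, by a standard tail-triviality argument. Fix $h$. Let $F(\varphi|_V)$ be the conditional probability, under (2.2), that some open cluster is infinite. This event is unaffected by changing finitely many edges. So $F\in\{0,1\}$ by Kolmogorov's law, and $F(\varphi+v)=F(\varphi)$ for every finitely supported $v$.

For such $v$ we have $gLv=v$, so the Cameron–Martin formula gives
$$\mathbb E\big[(F-\mathbb EF)\,e^{\langle Lv,\varphi\rangle}\big]=0.$$
The variables $\langle Lv,\varphi\rangle$ form a dense subspace of the Gaussian space of $\varphi|_V$. Indeed, for $v=g_B(x,\cdot)$,
$$\mathbb E(\varphi_x-\langle Lv,\varphi\rangle)^2=g(x,x)-g_B(x,x)\to0.$$
Their exponentials therefore span a dense subspace of $L^2(\varphi|_V)$. Thus $F$ is a.s. constant, and it equals $1$ when $\theta(h)>0$. Apply this to all integers $h$. ∎

## 4. Proof of Theorem 2

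Under (Law₀),
$$\tfrac12h^2\,\mathbb E\operatorname{cap}(\tilde K)\ge\mathbb E\big[1-e^{-h^2\operatorname{cap}(\tilde K)/2};\ \varphi_o\ge0\big]=\mathbb P(0\le\varphi_o<h).$$
Letting $h\downarrow0$ shows that (Law₀) forces $\mathbb E\operatorname{cap}(\tilde K)=\infty$.

A finite vertex set $A$ has capacity at most $\sum_{y\in A}\lambda_y$. Adding the cables between vertices of $A$ does not change the capacity. Apply this to finite subsets of $\tilde K\cap V$ together with their neighbours. This gives
$$\operatorname{cap}(\tilde K)\le\sum_{x\in\tilde K\cap V}\bar\lambda_x.$$
Now use (2.1), $\arcsin u\le\pi u/2$ and $g(x,x)\ge1/\lambda_x$:
$$\mathbb E\operatorname{cap}(\tilde K)\le\frac1{2\sqrt{g(o,o)}}\sum_xg(o,x)\lambda_x^{1/2}\bar\lambda_x<\infty.$$
So (Law₀) fails. By (1.1), (Sign) fails, and Theorem 1 gives $\tilde h_*=\infty$.

**The trees.** Let $1/d<\alpha<1$, and let $x$ lie in generation $n$ of $\mathbb T^\alpha_d$. Then $\lambda_x\asymp\bar\lambda_x\asymp\alpha^n$. By symmetry,
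$$g(o,x)=\sum_{m\ge n}\frac1{(d+1)(d\alpha)^m}\asymp(d\alpha)^{-n}.$$
Generation $n$ therefore contributes $O(\alpha^{n/2})$ to (1.3), which is summable.

For unit conductances, take $\mathbb T_3^{1/2}$ and replace each edge of conductance $2^{-n}$ by a path of $2^n$ unit edges. This changes neither the field on the cables nor $\operatorname{cap}(\tilde K)$.

**The lattice.** Choose $0<\delta<\min(d-2-\beta,\ \beta/2-2)$, and let $F(x)=|x|^{-\delta}$. Taylor expansion gives
$$LF(x)=\big(\delta(d-2-\beta-\delta)+o(1)\big)|x|^{-\beta-\delta-2}.$$
Since $\beta+\delta+2<3\beta/2$, we have $LF(x)\ge|x|^{-3\beta/2}$ outside a finite set.

For small $\varepsilon>0$, the function $u=F\wedge\varepsilon$, with $u(0)=\varepsilon$, is positive and nonconstant. It satisfies $Lu\ge0$ everywhere, and $Lu=LF$ outside a finite set. So the graph is transient.

Since $L_Bu\ge Lu$ on $B$, we have $g_BLu\le u$ for every finite $B$. Hence $\sum_xg(o,x)Lu(x)\le u(o)$. As $\lambda_x^{1/2}\bar\lambda_x\asymp|x|^{-3\beta/2}$, condition (1.3) follows. ∎

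## 5. Proof of Theorem 3

### 5.1 Part (a)

Dividing $\lambda$ and $\kappa$ by $\Lambda$ multiplies $g$ by $\Lambda$ and $\varphi$ by $\sqrt\Lambda$. So we may assume $\Lambda=1$. Then $g_B(x,x)\ge1$ for $x\in B$, and $\chi\ge1$.

We first show that the field on a large cluster is rarely small on average. We then show that raising the mean makes all other large clusters exponentially more likely, so they too must have been rare.

**Step 1.** *For all $B$, $f$ and $n\ge1$,*
$$\mathbb P^B_f(|K|=n,\ S\le n/4)\le4^{1-n}.\tag{5.1}$$

The conditional variance of $\psi_x$ given any set of other coordinates is at least $1/\lambda_x\ge1$. Hence every marginal of $\psi$ has density at most $1$.

If $|K|=n$, then $K$ has an open spanning tree. The probability (2.2) is at most $2\lambda_{xy}\psi_x^+\psi_y^+$. Sum over trees $T\ni o$ in $B$ with $n$ vertices, and write $d_x$ for the degree of $x$ in $T$:
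$$\begin{aligned}
\mathbb E_f^B\big[e^{-8S};|K|=n\big]&\le\sum_T\prod_{\{x,y\}\in T}2\lambda_{xy}\prod_{x\in T}\int_0^\infty a^{d_x}e^{-8a}\,da\\
&=\frac{2^{n-1}}{8^{3n-2}}\sum_T\prod_{\{x,y\}\in T}\lambda_{xy}\prod_{x\in T}d_x!.
\end{aligned}$$
Root $T$ at $o$, and let $c_x$ be the number of children of $x$. Then $d_x!\le(c_x+1)!\le2^{c_x}c_x!$ and $\sum_xc_x=n-1$.

The product $\prod_xc_x!$ counts the orderings of the children. So $\sum_T\prod\lambda_{xy}\prod c_x!$ is a sum over embeddings of plane rooted trees with $n$ vertices. There are at most $4^{n-1}$ such plane trees. The embeddings of each have total weight at most $1$, because $\sum_y\lambda_{xy}\le1$. Therefore
$$\mathbb E_f^B\big[e^{-8S};|K|=n\big]\le16^{n-1}8^{2-3n}=4\cdot32^{-n}.$$
Markov's inequality and $e^2<8$ give (5.1).

**Step 2.** Let $h=1/(20\chi)$ and $s_1=1/(20\chi^2)$. For $0\le s\le s_1$, put
$$\nu_s=hL_B1+s1\ge0,\qquad f_s=g_B\nu_s=h+s\,g_B1.$$
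Then $0\le f_s\le1/(10\chi)$. Fix $(A,a)$ as in Section 2 and write $S=\sum_{x\in A}a_x$. We claim that
$$\frac d{ds}\log D_{\nu_s}(A,a)\ge S-\frac{|A|+S}{10}.\tag{5.2}$$

Let $m_y$ and $w_y$ be the means of $z_y$ and $\operatorname{sgn}z_y$ under the normalized integrand of $Z(\nu_s)$. Integration by parts gives $(L_Um)_y=\nu_s(y)-b_yw_y$. By (2.4),
$$\begin{aligned}
\frac d{ds}\log D_{\nu_s}&=S-\langle1,g_B\nu_s\rangle+\sum_{y\in U}m_y\\
&=S-\langle1,(g_B-g_U)\nu_s\rangle-\sum_{y\in U}(g_U1)(y)\,b_yw_y.
\end{aligned}\tag{5.3}$$

For the second term, decompose the walk at its first visit to $A$:
$$g_B(x,y)-g_U(x,y)\le\sum_{u\in A}\frac{g_B(x,u)}{g_B(u,u)}\,g_B(u,y)\le\sum_{u\in A}g_B(x,u)g_B(u,y).$$
Hence $\langle1,(g_B-g_U)\nu_s\rangle\le\chi\sum_{u\in A}f_s(u)\le|A|/10$.

For the third term, use the mixture in Lemma 6. A normal variable with mean $m\ge0$ and variance $v$ has expected sign at most $m/\sqrt v$. Additional killing decreases hitting probabilities, so
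$$\frac{g^\tau(x,y)}{g^\tau(y,y)}\le\frac{g_B(x,y)}{g_B(y,y)}.$$
Multiply by $\nu_s(x)\ge0$ and sum over $x$. For every $\tau$ this gives
$$\frac{(g^\tau\nu_s)(y)}{\sqrt{g^\tau(y,y)}}\le\sqrt{g^\tau(y,y)}\,\frac{f_s(y)}{g_B(y,y)}\le f_s(y).$$
Thus $0\le w_y\le1/(10\chi)$. Also $g_U1\le\chi$ and $\sum_yb_y\le S$. So the sum in the third term of (5.3) is at most $S/10$. This proves (5.2).

**Step 3.** If $S\ge|A|/4$, the right side of (5.2) is at least $|A|/8$. Integrating over $[0,s_1]$ gives
$$D_{\nu_0}(A,a)\le e^{-|A|/(160\chi^2)}D_{\nu_{s_1}}(A,a).$$
Since $f_0=h$ and $\mathbb P^B_{f_{s_1}}$ has total mass $1$,
$$\mathbb P^B_h(|K|\ge n,\ S\ge|K|/4)\le e^{-n/(160\chi^2)}.$$
Adding (5.1) over all sizes at least $n$ gives
$$\mathbb P^B_h(|K|\ge n)\le e^{-n/(160\chi^2)}+\tfrac{16}3\,4^{-n}\le7e^{-n/(160\chi^2)}.$$
Now apply (2.3). For the last assertion of (a), note that $\sum_yg(x,y)\kappa_y=\mathbf h_{\rm kill}(x)\le1$, so $\chi\le1/\kappa_0$. ∎

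### 5.2 Part (b)

Let $\Delta$ bound the degrees. Nonamenability gives a spectral gap [LP, Chapter 6]: there is $\gamma>0$ such that $\langle v,L_Bv\rangle\ge\gamma\|v\|_2^2$ for all $B$, $v$ and $\kappa$. Hence $g_B\le1/\gamma$ as a quadratic form. As in the work of Goswami and Pal on finite expanders [GP], we use the gap to compare capacity with volume.

**Step 1: uniformly small killing.** Suppose $\kappa_x\le\bar\kappa$ for all $x$, where $\bar\kappa>0$. Set
$$R=\frac1{2\gamma}+\log(8\Delta),\qquad h=\frac{2R\bar\kappa}\gamma,\qquad\varepsilon=h\bar\kappa.$$
Assume $\bar\kappa$ is so small that $\varepsilon\le1$, $h\sqrt\gamma\le1$ and $\bar\kappa<\sqrt\gamma/3$. We show that $\theta(-h)>0$.

Let $B$ contain the ball of radius $n$ about $o$, and put $\nu=hL_B1$. Let $A\ni o$ be connected with $|A|<n$. Then $\nu=h\kappa\le\varepsilon$ on $A$.

The function $v=(g_B-g_U)\nu$ equals $h$ on $A$, and $L_Bv=0$ on $U$. Hence
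$$\langle\nu,(g_B-g^\tau)\nu\rangle\ge\langle\nu,v\rangle=\langle v,L_Bv\rangle\ge\gamma h^2|A|=2\varepsilon R|A|.$$
By (2.5),
$$D_\nu(A,a)\le\exp\Big(\varepsilon\sum_{x\in A}(a_x-R)\Big).$$

Let $Y$ be the maximum of $\big(\sum_{x\in A}(\psi_x-R)\big)^+$ over connected sets $A\ni o$ in $B$. Counting plane trees as above, there are at most $(4\Delta)^j$ such sets of size $j$. Therefore
$$\mathbb E^B_0[e^Y-1]\le\sum_{j\ge1}(4\Delta)^je^{j/(2\gamma)-Rj}=1.$$
By convexity, $e^{\varepsilon Y}-1\le\varepsilon(e^Y-1)$. Thus
$$\mathbb P^B_h(1\le|K|<n)\le\mathbb E_0^B[e^{\varepsilon Y};\psi_o>0]\le\tfrac12+\varepsilon.$$
On the other hand, $g_B(o,o)\le1/\gamma$ and $h\sqrt\gamma\le1$ give $\mathbb P^B_h(\psi_o>0)\ge\frac12+\frac13h\sqrt\gamma$. Subtracting,
$$\mathbb P_h^B(|K|\ge n)\ge h(\sqrt\gamma/3-\bar\kappa)>0.$$
This bound does not depend on $B$ or $n$. So $\tilde h_*\ge-2R\bar\kappa/\gamma$.

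**Step 2: finite modifications.** Suppose $\kappa'\ge\kappa$ differs from $\kappa$ at finitely many vertices. Then the law of $\varphi|_V$ for $\kappa'$ has density proportional to $\exp(-\frac12\sum_x(\kappa'_x-\kappa_x)\varphi_x^2)$ with respect to the law for $\kappa$. This holds in each large finite $B$ and passes to the limit.

The rule (2.2) does not involve $\kappa$, so the two critical levels agree. Comparing two killing functions with their maximum, we see that $\tilde h_*$ is unchanged by any finite modification of $\kappa$.

For any $\bar\kappa>\limsup\kappa_x$ we may therefore assume $\kappa\le\bar\kappa$, and Step 1 gives the lower bound.

For any $0<\kappa_0<\liminf\kappa_x$ we may assume $\kappa_0\le\kappa\le1$, and part (a) with $\Lambda=\Delta+1$ gives the upper bound. If $\liminf\kappa_x=0$, the upper bound $\tilde h_*\le0$ follows from (Cap), since $g(x,x)\le1/\gamma$. ∎

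## 6. Trees

In this section $K=\tilde K\cap V$. We write $|x|$ for the generation of $x$, and $x\wedge y$ for the last common ancestor of $x$ and $y$.

If $z$ lies between two points $x,y$ of the metric tree, the strong Markov property gives
$$g(x,y)g(z,z)=g(x,z)g(z,y).\tag{6.1}$$
Put $X_x=\sqrt{g(o,o)}\,\varphi_x/g(o,x)$. By (6.1), $\mathbb E[X_xX_y]=k(x\wedge y)^2$; compare [M]. So $X$ is a tree-indexed Brownian motion with clock $k^2$, started at time $1$ from a standard normal value. It has the same signs as $\varphi$. By (2.1),
$$p(x):=\mathbb P(x\in K)=\frac1\pi\arcsin\frac1{k(x)}\le\frac1{2k(x)}.\tag{6.2}$$

When $\kappa\equiv0$, let $C_x$ be the effective conductance from $x$ to infinity through its descendants. Harmonic measure is the unit current flow, so $\mu(x)=C_x\,g(o,x)$.

Both criteria in Theorem 4 are independent of the root. Indeed, by (6.1), moving the root from $o$ to $o'$ multiplies $k$ and $\mu$ by positive constants on each of the finitely many branches off the path $[o,o']$. The criteria are also unchanged when a point of the cable system is declared to be a vertex. It therefore suffices to work at $o$.

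### 6.1 Proof of Theorem 4(a)

**Lower bound.** For a finite measure $\sigma$ on rays, let
$$W_n^\sigma=\sum_{|x|=n}\sigma(x)X_x1_{x\in K}.$$
Brownian motion stopped at $0$ is a martingale. So $W^\sigma$ is a nonnegative martingale, with mean $\sigma(o)/\sqrt{2\pi}$.

Let $|x|=|y|=n$ and $z=x\wedge y$. Independence of the branches, optional stopping and the arcsine law give
$$\mathbb E[X_xX_y;\,x,y\in K]=\mathbb E[X_z^2;\,z\in K]=\frac12+\int_1^{k(z)^2}\frac1\pi\arcsin\frac1{\sqrt t}\,dt\le k(z).$$
Consequently
$$\mathbb E(W^\sigma_n)^2\le\sum_{|x|=|y|=n}\sigma(x)\sigma(y)k(x\wedge y)=\sigma(o)^2+\sum_{1\le|x|\le n}r(x)\sigma(x)^2.\tag{6.3}$$
If $\mathcal R<\infty$, take $\sigma$ to be the unit current flow for the resistances $r$. Its energy is $\mathcal R$. By Cauchy–Schwarz, $\mathbb P(W_n^\sigma>0)\ge1/(2\pi(1+\mathcal R))$ for all $n$.

**Upper bound.** Let $T\ni o$ be any subtree, and let $\mathcal R_T$ be its resistance to infinity for the same $r$. We prove the more general bound
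$$\mathbb P(|K\cap T|=\infty)\le\frac1{1+\mathcal R_T}.\tag{6.4}$$
We may assume $T$ is infinite. Fix $n$. For $x\in T$ with $|x|\le n$, let $q(x)$ be the conditional probability, given $x\in K$, that $K\cap T$ reaches generation $n$ through $x$.

Let $|x|<n$, and condition on $x\in K$ and $X_x=a$. The events that generation $n$ is reached through the different children $y\in T$ of $x$ are then independent. Their probabilities $v_y(a)$ are nondecreasing in $a$. By Chebyshev's association inequality,
$$1-q(x)=\mathbb E\Big[\prod_y\big(1-v_y(X_x)\big)\,\Big|\,x\in K\Big]\ge\prod_y\Big(1-\frac{p(y)}{p(x)}q(y)\Big).$$
With equality, this is the recursion for independent percolation that keeps the edge $\{y^-,y\}$ with probability $p(y)/p(y^-)$. By backward induction, $q(o)$ is at most the probability that this percolation reaches generation $n$.

We now use Lyons' theorem [Ly; LP, Chapter 5]. Suppose independent percolation on a tree connects $o$ to $x$ with probability $\bar p(x)$. Then it reaches generation $n$ with probability at most
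$$2\Big(\min_\sigma\sum_{|x|=|y|=n}\frac{\sigma(x)\sigma(y)}{\bar p(x\wedge y)}\Big)^{-1},$$
where $\sigma$ ranges over probability measures on generation $n$.

Here $\bar p=2p\le1/k$ by (6.2). By the identity in (6.3) and Thomson's principle, the minimum is at least $1+\mathcal R_{T,n}$, where $\mathcal R_{T,n}$ is the resistance from $o$ to generation $n$ in $T$. Thus $K\cap T$ reaches generation $n$ with probability $q(o)/2\le1/(1+\mathcal R_{T,n})$. Letting $n\to\infty$ proves (6.4).

The last assertion of (a) follows from Theorem 1. ∎

### 6.2 Proof of Theorem 4(b)

**Step 1: the capacity law holds at $o$ if and only if $W^\mu_\infty=0$ a.s.**

Let $B_n$ be the union of the edge cables up to generation $n$. Its equilibrium measure has mass $C_x$ at each $x$ with $|x|=n$. So $Y_n=\sum_{|x|=n}C_x\varphi_x$ has variance $\operatorname{cap}(B_n)$, and has covariance $1$ with $\varphi_z$ for every $z\in B_n$. The Cameron–Martin formula gives
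$$\mathbb P(\varphi_o\ge h)=\mathbb E\big[e^{-hY_n-h^2\operatorname{cap}(B_n)/2};\ \varphi_o\ge0\big].$$

Let $\tilde K_n=\tilde K\cap B_n$. We use the strong Markov property of the field [Lu, S]. Given $\tilde K_n$ and the field on it, $\varphi$ is the harmonic extension of these values plus a free field killed on $\tilde K_n$.

Sweeping the equilibrium measure of $B_n$ onto $\tilde K_n$ gives the equilibrium measure of $\tilde K_n$. So $Y_n$ is conditionally Gaussian, with variance $\operatorname{cap}(B_n)-\operatorname{cap}(\tilde K_n)$. Its conditional mean $M_n$ is the integral of $\varphi$ against the equilibrium measure of $\tilde K_n$.

That measure has mass $C_x$ at each $x\in K$ with $|x|=n$, and $\varphi$ vanishes on the rest of its support. Hence
$$M_n=\sum_{|x|=n}C_x\varphi_x1_{x\in K}=W_n^\mu/\sqrt{g(o,o)}.$$
Take the conditional expectation, then let $n\to\infty$ by bounded convergence. For $h\ge0$,
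$$\mathbb P(\varphi_o\ge h)=\mathbb E\big[e^{-hM_\infty-h^2\operatorname{cap}(\tilde K)/2};\ \varphi_o\ge0\big].\tag{6.5}$$
Letting $h\downarrow0$ shows that $\operatorname{cap}(\tilde K)<\infty$ a.s. Comparing (6.5) with (Law₀) proves Step 1.

**Step 2: $W_\infty^\mu=0$ a.s. if and only if $\mathcal U=\infty$ $\mu$-a.e.**

Suppose $\mu(\mathcal U\le C)>0$ for some finite $C$. Let $\sigma$ be the restriction of $\mu$ to $\{\mathcal U\le C\}$. Then
$$\sum_{x\ne o}r(x)\sigma(x)^2\le\sum_{x\ne o}r(x)\sigma(x)\mu(x)=\int\mathcal U\,d\sigma\le C.$$
By (6.3), $W^\sigma$ is bounded in $L^2$. Hence $\mathbb EW^\mu_\infty\ge\mathbb EW^\sigma_\infty>0$.

Conversely, suppose $\mathcal U=\infty$ $\mu$-a.e. Given $\varepsilon\in(0,1)$, choose a compact set of rays $F\subset\{\mathcal U=\infty\}$ with $\mu(F^c)<\varepsilon$. Let $T$ be the union of these rays. Since $F$ is closed, the rays of $T$ are exactly those in $F$.

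We claim $\mathcal R_T=\infty$. Otherwise, let $\sigma$ be the unit current flow of $(T,r)$. Along any ray $\xi$, the sum $\sum_nr(\xi_n)\sigma(\xi_n)$ is a voltage drop, so it is at most $\mathcal R_T$. Integrating against $\mu$ gives
$$\int\mathcal U\,d\sigma=\sum_{x\neq o}r(x)\sigma(x)\mu(x)\le\mathcal R_T<\infty.$$
This is impossible, because $\sigma(F)=1$.

By (6.4), $K\cap T$ is a.s. finite, so $W_\infty^{\mu|_F}=0$ a.s. Fatou's lemma gives $\mathbb EW^\mu_\infty=\mathbb EW_\infty^{\mu|_{F^c}}\le\varepsilon$. Let $\varepsilon\downarrow0$. ∎

### 6.3 Proof of Corollary 5

Consider a spherically symmetric tree with $N_n\asymp d^n$ vertices in generation $n$. Write $k_n$ for the value of $k$ on that generation. Then $\mathcal R=\sum_n(k_n-k_{n-1})/N_n$. Since $1/N_n\asymp\sum_{m\ge n}d^{-m}$, exchanging the sums gives
$$\mathcal R<\infty\iff\sum_nk_nd^{-n}<\infty.\tag{6.6}$$
Suppose also that $\kappa=1_{\{o\}}$ and that the tree without killing is recurrent. Then the walk hits $o$ a.s. from every vertex, and
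$$g(x,y)=1+\sum_{e\in[o,\,x\wedge y]}\lambda_e^{-1}.\tag{6.7}$$

**(a)** The case $\alpha>1/d$ is in Theorem 2. For $\alpha\le1/d$, formula (6.7) applies and gives $k_n\asymp\alpha^{-n/2}$. By (6.6) and Theorem 4, $\tilde h_*=\infty$ if $\alpha>d^{-2}$, and (Sign) holds otherwise.

Moreover $g(o,\cdot)\equiv1$. So the law of $\varphi+h$ on $V$ has density $e^{h\varphi_o-h^2/2}$ with respect to that of $\varphi$. Hence (Sign) excludes percolation at every level, and $\tilde h_*=-\infty$ for $\alpha\le d^{-2}$.

**(b)** Take the rooted binary tree with $\kappa=1_{\{o\}}$ and conductance $n^24^{-n}$ between generations $n-1$ and $n$. Without killing it is recurrent, so (6.7) gives $k_n\asymp2^n/n$. By (6.6) and Theorem 4, (Sign) holds.

Since $g(o,\cdot)\equiv1$, every finite vertex set containing $o$ has equilibrium measure $\delta_o$. Hence $\operatorname{cap}(V)=1$.

Let $u>0$ satisfy $Lu\ge0$. This includes every harmonic function in the sense of [P, Definition 5.1]. For $x\ne o$, put
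$$j(x)=\lambda_{x^-x}\big(u(x)-u(x^-)\big).$$
The walk from $x$ hits $x^-$ a.s., so $j(x)\ge0$. The inequality $Lu(x)\ge0$ says that $j(x)$ is at least the sum of $j$ over the two children of $x$. Always choosing the child with the smaller value gives a ray $\xi$ with $j(\xi_n)\le C2^{-n}$.

The Doob transform by $u$ has Green function $g(x,y)/(u(x)u(y))$. So the transformed capacity of $A=\{\xi_0,\dots,\xi_N\}$ is $\langle u,(g|_{A\times A})^{-1}u\rangle$. By (6.7), $g|_{A\times A}$ is the covariance of a walk with independent increments. This capacity therefore equals
$$u(o)^2+\sum_{n=1}^N\frac{4^n}{n^2}\,j(\xi_n)^2\le u(o)^2+C^2\sum_{n\ge1}n^{-2}.$$
The bound does not depend on $N$. So the ray $\xi$ has finite capacity in the transformed graph, and (Cap) fails there. ∎
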